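\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}

\title{The local-global principle for gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
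Let $C$ be a curve of genus $g$ with a rational point over a number field. We study whether $C$ must have gonality at most $d$ if this holds over every completion, and we decide the question for all but finitely many pairs $(g,d)$. For $d\geq8$ the implication holds only in the trivial range $g\leq d$. For every $g\geq5$ we construct such a curve with the largest possible gonality $g$ whose gonality over every completion, and modulo every prime of good reduction, is at most $\lfloor g/2\rfloor+2$.
\end{abstract}

\maketitle

\section{Introduction}

All curves in this paper are smooth, projective and geometrically connected, unless stated otherwise. A curve $C$ over a field $k$ is \emph{pointed} if $C(k)\neq\emptyset$. We write $\gon_kC$ for the smallest degree of a non-constant function in $k(C)$. Over a number field this invariant controls the points of small degree \cite{Frey}, and much work has gone into computing it.

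An upper bound is proved by exhibiting a function. Lower bounds are usually local. If $v$ is a place of a number field $K$, then $\gon_{K_v}C\leq\gon_KC$, and if $C$ has good reduction at $v$, then also $\gon_{\F_v}C\leq\gon_{K_v}C$. Ogg \cite{Ogg} used reduction modulo primes to find the hyperelliptic curves $X_0(N)$. Derickx and van Hoeij \cite{DvH} used it to compute the gonality of $X_1(N)$ for $N\leq40$, and Najman and Orli\'c \cite{NO} used it for many curves $X_0(N)$. Derickx and van Hoeij point out that their method needs a prime at which the gonality does not drop, and they leave open whether $X_1(N)$ always has one \cite[Section 1, condition (b)]{DvH}.

The same question can be asked for any curve. Without a rational point the answer is negative for a classical reason: Selmer's cubic $3x^3+4y^3+5z^3=0$ has gonality $3$ over $\Q$ and gonality $2$ over every completion. A rational point, such as a cusp on $X_1(N)$, removes obstructions of this kind. For pointed curves, Nguyen and Saito \cite{NS}, Poonen \cite{Poonen}, and Ro\'e and Xarles \cite{RX} compared the gonality over $K$ with the gonality over $\overline K$. To our knowledge, it has not been decided whether the gonality over $K$ is attained at some place.

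Let $\LG(g,d)$ be the following statement.
\begin{quote}
For every number field $K$ and every pointed curve $C/K$ of genus $g$, if $\gon_{K_v}C\leq d$ for all places $v$ of $K$, then $\gon_KC\leq d$.
\end{quote}
We prove two theorems.

\begin{thm}\label{gapthm}
For every $g\geq5$ there exist a number field $L$ and a pointed curve $C/L$ of genus $g$ such that
\[\gon_LC=g\qquad\text{and}\qquad\gon_{L_w}C\leq\lfloor g/2\rfloor+2\quad\text{for every place $w$ of $L$.}\]
In particular, every good reduction of $C$ has gonality at most $\lfloor g/2\rfloor+2$.
\end{thm}

A pointed curve of genus $g\geq2$ cannot have gonality greater than $g$. Our curves have geometric gonality $\lfloor(g+3)/2\rfloor$, so for odd $g$ no place gives a better lower bound than the algebraic closure does.

\begin{thm}\label{classthm}
Let $g\geq2$ and $d\geq1$.
\begin{enumerate}[(i)]
\item If $d\leq3$ or $g\leq d$, then $\LG(g,d)$ is true.
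\item If $4\leq d\leq7$, then $\LG(g,d)$ is false for $d<g\leq2d-3$ and true for $g>(d-1)^2$.
\item If $d\geq8$, then $\LG(g,d)$ is false for every $g>d$.
\end{enumerate}
\end{thm}

Theorem \ref{classthm} leaves out the $54$ pairs with $4\leq d\leq7$ and $2d-2\leq g\leq(d-1)^2$. One of them is treated in Remark \ref{overQ}, which gives a counterexample over $\Q$. In the other counterexamples we do not control the number field. The question for the curves $X_1(N)$ themselves remains open.

To prove Theorem \ref{gapthm}, we start from a curve whose gonality is large at one place. We then remove all local obstructions by a field extension in which the Mordell--Weil group does not grow. Producing violations of the Hasse principle by extending the field is an idea of Clark \cite{Clark}, and the method for keeping the Mordell--Weil group fixed is that of Mazur and Rubin \cite{MR10,MR18}. The sections are arranged as follows.
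\begin{itemize}
\item In Section \ref{prelim} we collect facts about linear series and about two families of finite groups.
\item In Section \ref{small} we prove the cases in which the principle holds.
\item In Section \ref{local} we construct two curves over $p$-adic fields. One has gonality $g$, and the other is needed for the descent.
\item In Section \ref{selmer} we construct cyclic extensions with prescribed completions over which a Jacobian acquires no new points.
\item In Section \ref{global} we approximate the two local curves by one global curve and apply Section \ref{selmer} to it.
\item In Section \ref{double} we use double covers to obtain counterexamples of large genus.
\item In Section \ref{proofs} we deduce Theorems \ref{gapthm} and \ref{classthm}.
\end{itemize}

\section{Preliminaries}\label{prelim}

We write $J$ for the Jacobian of $C$. The scheme $W^1_d\subset\Pic^dC$ parametrizes line bundles with at least two independent sections, and $G^1_d$ parametrizes pencils of degree $d$. The absolute Galois group of $k$ is denoted by $G_k$.

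\begin{lem}\label{basic}
Let $C/k$ be a pointed curve of genus $g$.
\begin{enumerate}[(i)]
\item We have $\gon_kC\leq d$ if and only if $W^1_d(k)\neq\emptyset$, if and only if $G^1_d(k)\neq\emptyset$.
\item We have $\gon_kC\leq\max(g,2)$.
\item If $k'/k$ is an extension with $J(k')=J(k)$, then $\gon_{k'}C=\gon_kC$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $C$ is pointed, every $k$-point of $\Pic^dC$ comes from a line bundle over $k$. The degree of a pencil can be increased by adding the rational point. This proves (i), and (iii) follows because $\Pic^dC\cong J$. Part (ii) is \cite[Proposition A.1]{Poonen} for $g\geq2$ and Riemann--Roch for $g\leq1$.
\end{proof}

A curve is \emph{Petri general} if $H^0(\mathcal L)\otimes H^0(\omega_C\otimes\mathcal L^{-1})\to H^0(\omega_C)$ is injective for every line bundle $\mathcal L$ over the algebraic closure.

\begin{thm}[\cite{Gieseker,FL}; see {\cite[Chapter V]{ACGH}}, {\cite[Chapter XXI]{ACG}}]\label{BN}
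In characteristic $0$, the Petri general curves form a dense open subset of the moduli space. Let $C$ be Petri general and put $\rho=2d-g-2$. Then $G^1_d$ is empty if $\rho<0$, nonempty and smooth of dimension $\rho$ if $\rho\geq0$, and geometrically irreducible if $\rho\geq1$. In a family of Petri general curves, the relative $G^1_d$ is smooth over the base.
\end{thm}

Let $g\geq3$. For an odd prime $\ell$ we put $\Gamma_\ell=\Sp_{2g}(\F_\ell)$. We let $\Gamma_2\subset\Sp_{2g}(\F_2)$ be the orthogonal group of the $\F_2$-quadratic form
\[Q(x)=x_1\overline x_1+\dots+x_g\overline x_g\quad\text{on }\F_4^g.\]
A \emph{standard form} on $J[2]$ is a quadratic form isometric to $Q$ whose polar form is the Weil pairing.

\begin{lem}\label{groups}
Let $\ell$ be any prime and let $V=\F_\ell^{2g}$ be the natural representation of $\Gamma_\ell$.
\begin{enumerate}[(i)]
\item A normal subgroup of $\Gamma_\ell$ that contains a transvection is equal to $\Gamma_\ell$.
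\item The module $V$ is irreducible and $H^1(\Gamma_\ell,V)=0$.
\item There exists $\tau\in\Gamma_\ell$ with $\dim V/(\tau-1)V=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Both groups are generated by their transvections \cite[Chapters 8 and 11]{Taylor}. Those in $\Gamma_2$ are the transvections $t_u$ along the vectors $u$ with $Q(u)=1$. By Witt's theorem the subgroups generated by one transvection are all conjugate, which proves (i).

For odd $\ell$, irreducibility is standard and the cohomology vanishes because $-1\in\Gamma_\ell$. Let $\ell=2$ and put $Z=(\F_4^\times)^g\subset\Gamma_2$. The $g$ coordinate planes are pairwise non-isomorphic irreducible $Z$-modules, and the coordinate permutations act transitively on them. Hence $V$ is irreducible. A cocycle defines an affine action of $\Gamma_2$ on $V$. Since $Z$ has odd order and $V^Z=0$, it has a unique fixed point $z$. This is also the unique fixed point of the scalar subgroup $\F_4^\times$. Therefore $z$ is fixed by the unitary group of $\F_4^g$, which centralizes the scalars, and by $t_{(1,0,\dots,0)}$, which normalizes $Z$. The unitary group is transitive on the vectors with $Q(u)=1$. Thus every transvection fixes $z$, and the cocycle is a coboundary.

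For (iii), write $V$ as an orthogonal sum of $g$ copies of a plane, using the coordinate planes when $\ell=2$. Let $t$ be a transvection of that plane and put $\tau(x_1,\dots,x_g)=(tx_g,x_1,\dots,x_{g-1})$. The fixed space of $\tau$ is isomorphic to that of $t$, so it has dimension $1$.
\end{proof}

\section{Curves of small gonality}\label{small}

\begin{prop}\label{three}
The statement $\LG(g,d)$ is true for all $g\geq0$ and $d\leq3$.
\end{prop}

\begin{proof}
Let $C/K$ satisfy the hypothesis of $\LG(g,d)$, and let $\gamma\leq d$ be its geometric gonality. If $g\leq\gamma$, then $\gon_KC=\gamma$ by Lemma \ref{basic} (ii), the case $g=0$ being trivial. If $g>\gamma$, then $W^1_\gamma$ has exactly one geometric point, except that it may have two when $(g,\gamma)=(4,3)$. So either $W^1_\gamma(K)\neq\emptyset$, or $d=\gamma=3$ and $W^1_3$ consists of two points conjugate over a quadratic extension. In the second case $W^1_3(K_v)=\emptyset$ at an inert place $v$, contrary to the hypothesis.
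\end{proof}

The next proof follows that of the tower theorem \cite{NS}, \cite[Section 2]{Poonen}.

\begin{prop}\label{seven}
The statement $\LG(g,d)$ is true if $d\leq7$ and $g>(d-1)^2$.
\end{prop}

\begin{proof}
Let $C/K$ satisfy the hypothesis. The subfield of $\overline K(C)$ generated by all functions of degree at most $d$ is Galois stable. It therefore defines a morphism $\pi:C\to Y$ over $K$. Let $m$ be its degree.

We claim that $g(Y)\leq(d/m-1)^2$. Adjoin the generating functions one at a time. Suppose that one step enlarges the subfield by degree $a$ and produces a subfield of index $d/D$ in $\overline K(C)$, so that $1\leq a\leq D$. By induction and the Castelnuovo--Severi inequality, its genus is at most
\[a(D/a-1)^2+(a-1)(D-1)\leq(D-a)(D-1)+(a-1)(D-1)=(D-1)^2.\]
This proves the claim. Since $g>(d-1)^2$, we get $m\geq2$.

Factoring through $\pi$ is a closed condition on the finite type scheme of morphisms $C\to\PP^1$ of degree at most $d$. It holds at all $\overline K$-points, hence at all $K_v$-points. Thus $\gon_{K_v}Y\leq\lfloor d/m\rfloor\leq3$ for all $v$. The curve $Y$ is pointed, so Proposition \ref{three} gives $\gon_KY\leq\lfloor d/m\rfloor$. Therefore $\gon_KC\leq d$.
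\end{proof}

\begin{remark}\label{overQ}
Proposition \ref{three} fails for $d=4$ already over $\Q$. The polynomial $(x^3-19)(x^2+x+1)$ has a root in every completion of $\Q$, but no rational root. The automorphism group $S_5$ of the quintic del Pezzo surface permutes its five conic bundles. Hence there is a twist $S/\Q$ on which $G_\Q$ permutes them as it permutes the roots of this polynomial. Every such twist has a rational point. Let $C\in|-2K_S|$ be a smooth curve through it. Then $C$ has genus $6$, and it is classical that its only pencils of degree $4$ are the five cut out by the conic bundles. So $C$ has gonality $4$ over every completion, but not over $\Q$.
\end{remark}

\section{Curves over $p$-adic fields}\label{local}

In Sections \ref{local}--\ref{global} we fix $g\geq5$ and put $\delta=\lfloor g/2\rfloor+2$. Note that $2\delta-g-2\geq1$.

\begin{prop}\label{firstcurve}
There exist a $p$-adic field $E$, a cyclic extension $E'/E$ of some degree $n$ with $\mu_n\subset E$, and a Petri general pointed curve $C/E$ of genus $g$ such that $\gon_EC=g$, $\gon_{E'}C\leq\delta$, and $G_E$ preserves a standard form on $J[2]$.
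\end{prop}

\begin{proof}
Take $p>g$. Let $F$ be a finite unramified extension of $\Q_p$ that contains a primitive $g$-th root of unity $\xi$, and whose residue field carries an elliptic curve $T$ with rational $2$-torsion. Attach a copy of $T$, at its origin, to $\PP^1$ at each $g$-th root of unity, and mark the point $0$. This gives a stable pointed curve $C_0$ of genus $g$. The map $x\mapsto\xi x$ extends to an automorphism $\theta$ of $C_0$ of order $g$.

The automorphism $\theta$ acts on the universal deformation of $C_0$ and on its base $R=\OO_F[[t_1,\dots,t_{3g-2}]]$. Since $p\nmid g$, we can choose the coordinates so that $\theta^*t_i=\xi^{a_i}t_i$ with $0\leq a_i<g$. Let $F'=F(\varpi)$, where $\varpi^g=p$, and let $\sigma\in\Gal(F'/F)$ send $\varpi$ to $\xi\varpi$. For any $c_i\in p\OO_F$, the homomorphism
\[R\to\OO_{F'},\qquad t_i\mapsto\varpi^{a_i}c_i,\]
intertwines $\theta^*$ and $\sigma$. The resulting stable curve over $\OO_{F'}$ has a semilinear action of $\Gal(F'/F)$, given by $\theta$ on the special fiber. Its generic fiber therefore descends to a pointed curve $C/F$. The fibers over $R[1/p]$ are smooth and Petri general outside the zero set of some nonzero power series. We choose the $c_i$ so as to avoid this set.

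The Jacobian of $C$ has good reduction $T^g$ over $F'$, and $G_F$ acts on $J[2]\cong T[2]^g$ by permuting the factors. It preserves the sum of the quadratic forms that take the value $1$ on all nonzero points of $T[2]$. This sum is a standard form.

We claim that $\gon_EC=g$ for every finite extension $E/F$ with ramification index prime to $g$. Suppose that $C_E$ has a pencil of degree $e<g$. The extension $EF'/E$ is totally ramified of degree $g$, so its Galois group still acts on $C_0$ through the whole group $\langle\theta\rangle$. Consider the crude limit linear series of the pencil on $C_0$. Its construction and the inequalities between its aspects \cite[Section 2]{EH} are valid over any discrete valuation ring. The aspect on $\PP^1$ is a two-dimensional space of polynomials of degree at most $e$. It is canonically attached to the pencil, so it is stable under $x\mapsto\xi x$. The eigenvalues $1,\xi,\dots,\xi^e$ are distinct. Hence the aspect is spanned by two monomials $x^a$ and $x^b$. As $p\nmid a-b$, its vanishing sequence at $x=1$ is $(0,1)$. The aspect on the elliptic tail attached at $1$ then has vanishing sequence $(e-1,e)$ at the node. Removing the base point gives a pencil of degree $1$ on an elliptic curve, which is impossible. Together with Lemma \ref{basic} (ii), this proves the claim.

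Finally, choose a finite Galois extension $E'/F$ with $G^1_\delta(E')\neq\emptyset$. Its inertia group is the semidirect product of a $p$-group and a cyclic group of order $n$ prime to $p$. Let $E$ be the fixed field of this cyclic group. The ramification index of $E/F$ is a power of $p$, so the claim applies. The extension $E'/E$ is cyclic, tame and totally ramified, so $\mu_n\subset E$.
\end{proof}

\begin{prop}\label{secondcurve}
Let $n\geq1$. For every sufficiently large prime $p_1$ there exist a $p_1$-adic field $F_1\supset\mu_n$ and a pointed curve $C/F_1$ of genus $g$ with the following properties.
\begin{enumerate}[(i)]
\item We have $\gon_{F_1}C\leq\delta$.
\item The special fiber of the N\'eron model of $J$ is connected. For every prime $\ell\mid2n$, the image of inertia on $J[\ell]$ contains a transvection.
\item The group $G_{F_1}$ preserves a standard form on $J[2]$.
\end{enumerate}
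Properties \textup{(i)} and \textup{(ii)} also hold for all curves over $F_1$ sufficiently close to $C$.
\end{prop}

\begin{proof}
Let $C'/\overline\Q$ be Petri general of genus $g-1$. By Theorem \ref{BN}, the pencils with a base point have positive codimension in $G^1_\delta(C')$. So there is a morphism $f:C'\to\PP^1$ of degree $\delta$. The Petri condition and the base point free pencil trick give $H^1(f^*\OO(2))=0$. Hence $h^0(f^*\OO(2))=2\delta-g+2>3$. There is therefore a function $u$, with poles bounded by $2f^*(\infty)$, that does not lie in $\overline\Q(f)$. Choose points $x,y$ with $f(x)=f(y)\neq\infty$ and $u(x)\neq u(y)$. Gluing them gives an irreducible curve $C_1$ of arithmetic genus $g$ with one node, and $f$ induces a morphism $f_1:C_1\to\PP^1$. Because $u(x)\neq u(y)$, the normalization sequence gives $H^1(C_1,f_1^*\OO(2))=0$.

Reduce $C_1$, $f_1$ and a smooth point of $C_1$ modulo a prime above a large $p_1$. Lift the pointed curve to the ring of integers of an unramified extension $F_1\supset\mu_n$ of $\Q_{p_1}$, in such a way that the total space is regular. Let $C$ be the generic fiber. The obstructions to lifting $f_1$ lie in $H^1(C_1,f_1^*T_{\PP^1})=0$, which proves (i). The special fiber of the regular model is reduced and geometrically irreducible, so the component group is trivial. By the Picard--Lefschetz formula, the image of inertia on $J[\ell]$ is generated by the transvection along the vanishing cycle, which is nonzero modulo $\ell$. This proves (ii). These arguments use only the special fiber and the regularity of the model, so they apply to all nearby curves.

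After an unramified extension of $F_1$, the image of $G_{F_1}$ on $J[2]$ is generated by one transvection $t_z$. The symplectic group is transitive on nonzero vectors, so some standard form takes the value $1$ at $z$. This form is preserved by $t_z$.
\end{proof}

\section{Selmer groups}\label{selmer}

Mazur and Rubin \cite{MR18} construct cyclic extensions of $\ell$-power degree over which a simple abelian variety acquires no new points, for a set of primes $\ell$ of positive density. We need extensions with prescribed nontrivial completions, and we need them for given primes, including $\ell=2$. Their method gives this under a stronger hypothesis, and we include the full argument. The use of an auxiliary place of semistable reduction comes from \cite{MR10}.

\begin{definition}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$, and let $v_1\nmid\ell$ be a finite place. The pair $(A,v_1)$ is \emph{$\ell$-admissible} if $\mu_\ell\subset K$, the image of $G_K$ on $A[\ell]$ is $\Gamma_\ell$, the N\'eron model has connected special fiber at $v_1$, and the image of inertia at $v_1$ contains a transvection.
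\end{definition}

\begin{lem}\label{persist}
Let $(A,v_1)$ be $\ell$-admissible and let $L/K$ be a finite extension in which $v_1$ is unramified. Then $L$ is linearly disjoint from $K(A[\ell])$, and $(A_L,w_1)$ is $\ell$-admissible for every $w_1\mid v_1$.
\end{lem}

\begin{proof}
Let $\widetilde L$ be the Galois closure of $L/K$. The image of $G_{\widetilde L}$ in $\Gamma_\ell$ is normal and contains a transvection, so it is $\Gamma_\ell$ by Lemma \ref{groups}. The conditions at $v_1$ are unchanged by unramified base change.
\end{proof}

\begin{prop}\label{stability}
Let $(A,v_1)$ be $\ell$-admissible and let $S$ be a finite set of finite places with $v_1\notin S$. For each $v\in S$, fix a cyclic extension of $K_v$ of degree $\ell$. Then there is a cyclic extension $L/K$ of degree $\ell$, with these completions and unramified at $v_1$, such that $A(L)=A(K)$.
\end{prop}

Put $V=A[\ell]$. Let $\zeta$ be a primitive $\ell$-th root of unity and put $\lambda=1-\zeta$. For a character $\chi:G_K\to\langle\zeta\rangle$, let $A_\chi$ be the twist of $\Z[\zeta]\otimes A$ by $\chi$. If $\chi\neq1$ cuts out $L$, then the Weil restriction of $A_L$ to $K$ is isogenous to $A\times A_\chi$ \cite{MRS}. Since $\zeta$ acts trivially on the $\lambda$-torsion, we have $A_\chi[\lambda]=V$ for every $\chi$.

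Let $\mathcal H_v(\chi)\subset H^1(K_v,V)$ be the image of $A_\chi(K_v)/\lambda$ under the Kummer map. It depends only on the restriction of $\chi$ to $G_{K_v}$. These local conditions define a finite Selmer group $\Sel(\chi)\subset H^1(K,V)$ containing $A_\chi(K)/\lambda$. Their orthogonal complements under the local Tate pairings define the dual Selmer group $\Sel^*(\chi)\subset H^1(K,V)$.

\begin{lem}\label{conditions}
\begin{enumerate}[(i)]
\item Let $v\nmid\ell$ be a finite place at which $\chi$ is unramified and the N\'eron model of $A$ has connected special fiber. Then $\mathcal H_v(\chi)=H^1_{\ur}(K_v,V)$.
\item Let $v\nmid\ell$ be a place of good reduction at which $\chi$ is ramified. Then $\mathcal H_v(\chi)\cap H^1_{\ur}(K_v,V)=0$.
\item We have $\#\Sel(\chi)=\#\Sel^*(\chi)$. If $\ell=2$, the two groups are equal.
\end{enumerate}
\end{lem}

\begin{proof}
The endomorphism $\lambda$ has determinant $\ell^g$ on the Lie algebra of $A_\chi$. Comparing Haar measures on $A_\chi(K_v)$ gives
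\begin{equation}\label{size}
\#\mathcal H_v(\chi)=\#H^0(K_v,V)\cdot|\ell|_v^{-g}
\end{equation}
at every place, where $|\cdot|_v$ is the normalized absolute value.

In (i), the N\'eron model of $A_\chi$ also has connected special fiber, so $A_\chi(K_v^{\ur})$ is $\lambda$-divisible. Hence $\mathcal H_v(\chi)\subset H^1_{\ur}(K_v,V)$. The two groups have the same order by \eqref{size}.

In (ii), inertia acts on $A_\chi[\ell^\infty]$ through the full group $\langle\zeta\rangle$, so $A_\chi(K_v^{\ur})[\ell^\infty]=V$. Every class in $A_\chi(K_v)/\lambda$ is represented by a point $x$ of $\ell$-power order. If its Kummer class is unramified, then $x=\lambda y$ with $y\in A_\chi(K_v^{\ur})$. The point $y$ also has $\ell$-power order, so $y\in V$ and $x=0$.

For (iii), the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} for the self-dual module $V$ reads
\[\frac{\#\Sel(\chi)}{\#\Sel^*(\chi)}=\prod_v\frac{\#\mathcal H_v(\chi)}{\#H^0(K_v,V)}.\]
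This equals $1$ by \eqref{size} and the product formula. If $\ell=2$, then $A_\chi$ is a quadratic twist of $A$ with the same Weil pairing on $V$. Its Kummer conditions are self-dual by Tate duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
By Kummer theory and weak approximation, there is a character $\chi$ that cuts out the given extensions at $S$, is unramified at $v_1$, and is ramified at two places of good reduction with different residue characteristics. Choose such a character with $\Sel(\chi)$ as small as possible. We claim that $\Sel(\chi)=0$.

Suppose not. By Lemma \ref{conditions} (iii) there are nonzero classes $c\in\Sel(\chi)$ and $c^*\in\Sel^*(\chi)$. We take $c^*=c$ if $\ell=2$, and we represent the classes by cocycles. Let $\Sigma$ consist of $S$, the places above $\ell$ and $\infty$, the places where $\chi$ is ramified, and the places of bad reduction other than $v_1$. Choose a modulus $\mathfrak m$ supported on $\Sigma$ such that every $\alpha\equiv1\pmod{\mathfrak m}$ is an $\ell$-th power in $K_v$ for all $v\in\Sigma$. Let $H$ be the ray class field of modulus $\mathfrak m$, and put $N=H(V)$.

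Since $v_1\notin\Sigma$, Lemma \ref{persist} gives $\Gal(N/K)=\Gamma_\ell\times\Gal(H/K)$. By Lemma \ref{groups} (ii) and inflation--restriction, $H^1(\Gal(N/K),V)=0$. So $c$ and $c^*$ restrict to nonzero homomorphisms $G_N\to V$. Their images are $G_K$-stable, hence equal to $V$.

Let $\widetilde\tau\in G_K$ act trivially on $H$ and act on $V$ as the element $\tau$ of Lemma \ref{groups} (iii). For $\gamma\in G_N$ we have $c(\gamma\widetilde\tau)=c(\gamma)+c(\widetilde\tau)$. Thus the elements $\gamma$ with $c(\gamma\widetilde\tau)\in(\tau-1)V$ form one coset of a subgroup of index $\ell$, and the same holds for $c^*$. These two cosets do not cover $G_N$, because they coincide when $\ell=2$. Choose $\gamma$ outside both, and apply the Chebotarev density theorem to $\gamma\widetilde\tau$. We obtain a prime $\q\notin\Sigma\cup\{v_1\}$ that splits completely in $H$, such that each of the localizations $c_\q$ and $c^*_\q$ spans the line
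\[H^1_{\ur}(K_\q,V)\cong V/(\tau-1)V.\]

Write $\q=(\alpha)$ with $\alpha\equiv1\pmod{\mathfrak m}$, and let $\psi$ be the Kummer character of $\alpha$. It is trivial at the places in $\Sigma$, ramified at $\q$, and unramified elsewhere. So $\chi\psi$ satisfies all the conditions imposed on $\chi$. By Lemma \ref{conditions} (i), we have $\mathcal H_v(\chi\psi)=\mathcal H_v(\chi)$ for all $v\neq\q$, including $v=v_1$.

Let $s\in\Sel(\chi\psi)$. The local pairings of $s$ and $c^*$ vanish at all $v\neq\q$, so by global reciprocity the pairing also vanishes at $\q$. The subgroup $H^1_{\ur}(K_\q,V)$ is its own orthogonal complement. Hence $s_\q$ is unramified, and $s_\q=0$ by Lemma \ref{conditions} (ii). Therefore $\Sel(\chi\psi)$ is a subgroup of $\Sel(\chi)$ that does not contain $c$. This contradicts minimality and proves the claim.

Let $L$ be the field cut out by $\chi$. Since $\Sel(\chi)=0$, the group $A_\chi(K)$ is finite, so $A(L)$ and $A(K)$ have the same rank. A torsion point of prime power order generates an extension that is unramified at one of the two chosen places of good reduction. As $L/K$ is totally ramified at both, all torsion points of $A(L)$ lie in $A(K)$. Now let $x\in A(L)$ and let $\sigma$ generate $\Gal(L/K)$. Then $t=\sigma x-x$ is torsion, so $t\in A(K)$ and $\ell t=\sigma^\ell x-x=0$. Since $V^{G_K}=0$, we get $t=0$ and $x\in A(K)$.
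\end{proof}

\section{Curves over number fields}\label{global}

Let $E$, $E'$ and $n$ be as in Proposition \ref{firstcurve}. Let $F_1$ be as in Proposition \ref{secondcurve}, with $p_1\nmid2np$.

\begin{prop}\label{approx}
There exist a number field $K$, finite places $v_0\neq v_1$ of $K$, and a Petri general pointed curve $C/K$ of genus $g$ such that
\begin{enumerate}[(i)]
\item $K_{v_0}=E$, $\gon_EC=g$ and $\gon_{E'}C\leq\delta$;
\item $\gon_{K_{v_1}}C\leq\delta$, and $(J,v_1)$ is $\ell$-admissible for every prime $\ell\mid2n$;
\item $J(K)$ is infinite.
\end{enumerate}
\end{prop}

\begin{proof}
By Krasner's lemma and weak approximation, there is a number field $K_0\supset\mu_n$ that has $E$ and $F_1$ among its completions. Let $\mathcal M/K_0$ be the smooth variety parametrizing curves of genus $g$ together with a point $P$, a standard form on $J[2]$, and a basis of $H^0(\omega_C^3)$. The mapping class group surjects onto $\Sp_{2g}(\Z/m\Z)$ for every $m$. Hence $\mathcal M$ is geometrically irreducible, and the geometric monodromy group of $J[\ell]$ over $\mathcal M$ is $\Gamma_\ell$. For $\ell\mid2n$ this is also the arithmetic monodromy group, because $\mu_\ell\subset K_0$.

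Let $\Omega_0\subset\mathcal M(E)$ be the set of Petri general curves with $W^1_{g-1}(E)=\emptyset$ and $G^1_\delta(E')\neq\emptyset$. It is nonempty by Proposition \ref{firstcurve}. It is open because the relative $W^1_{g-1}$ is proper and the relative $G^1_\delta$ is smooth over the Petri general locus. Similarly, Proposition \ref{secondcurve} gives a nonempty open set $\Omega_1\subset\mathcal M(F_1)$ of curves with properties (i) and (ii) of that proposition.

Choose a dense open subvariety $U\subset\mathcal M$ with a finite \'etale map to an open subvariety $U_0$ of an affine space. The sets $\Omega_0\cap U(E)$ and $\Omega_1\cap U(F_1)$ are nonempty, and their images in $U_0(E)$ and $U_0(F_1)$ are open. By Hilbert's irreducibility theorem, for $t\in U_0(K_0)$ outside a thin set the fiber of $U$ over $t$ is the spectrum of a field $K$, and the corresponding curve $C/K$ has Galois image $\Gamma_\ell$ on $J[\ell]$ for all $\ell\mid2n$.

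The class of $\omega_C(-(2g-2)P)$ has infinite order at the generic point of $U$, since it varies with $P$ on a fixed curve. Apply N\'eron's specialization theorem \cite[Section 11.1]{SerreMW} to the Weil restriction of the Jacobian from $U$ to $U_0$. It shows that this class still has infinite order in $J(K)$ for $t$ outside another thin set.

The complement of a thin set in $U_0(K_0)$ satisfies weak approximation \cite[Section 3.5]{SerreTopics}. We can therefore also take $t$ in the images of $\Omega_0\cap U(E)$ and $\Omega_1\cap U(F_1)$. The two local points above $t$ define the places $v_0$ and $v_1$.
\end{proof}

\begin{prop}\label{maincurve}
There exist a number field $L$ and a Petri general pointed curve $C/L$ of genus $g$ such that $\gon_LC=g$ and $\gon_{L_w}C\leq\delta$ for every place $w$. Moreover, $J$ is simple over $L$ and $J(L)$ is infinite.
\end{prop}

\begin{proof}
Let $C/K$ be as in Proposition \ref{approx}. The variety $G^1_\delta$ is smooth and geometrically irreducible by Theorem \ref{BN}. By the Lang--Weil estimate and Hensel's lemma, the set $B$ of places $v\neq v_0$ with $G^1_\delta(K_v)=\emptyset$ is finite. It does not contain $v_1$. For each $v\in B$, choose a finite extension $M_v/K_v$ over which $G^1_\delta$ has a point. By Krasner's lemma and weak approximation, there is a finite extension $L_0/K$ in which $v_0$ and $v_1$ split completely, and such that $L_0\otimes_KK_v$ is a product of copies of $M_v$ for each $v\in B$. Then $C$ has gonality at most $\delta$ at every place of $L_0$ not above $v_0$. Each place above $v_0$ has completion $E$, so $\gon_{L_0}C=g$.

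Choose a chain $E=E_0\subset E_1\subset\dots\subset E_r=E'$ of cyclic extensions of prime degrees. Applying Proposition \ref{stability} repeatedly, with $S$ the set of places above $v_0$, we obtain fields $L_0\subset L_1\subset\dots\subset L_r$ such that $J(L_i)=J(L_0)$ and every place of $L_i$ above $v_0$ has completion $E_i$. At each step, Lemma \ref{persist} supplies a place above $v_1$ that makes $J$ $\ell$-admissible for all $\ell\mid2n$.

Put $L=L_r$. The completions of $L$ above $v_0$ equal $E'$, so $\gon_{L_w}C\leq\delta$ at every place. Since $J(L)=J(L_0)$, Lemma \ref{basic} (iii) gives $\gon_LC=g$. Finally, $J(L)\supset J(K)$ is infinite, and $J$ is simple over $L$ because $J[2]$ is an irreducible $G_L$-module.
\end{proof}

\section{Double covers}\label{double}

For a double cover of large genus, the Castelnuovo--Severi inequality forces all functions of small degree to come from the base. We also need a few genera just below its range, and we reach them by a dimension count.

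\begin{prop}\label{cover}
Let $Y$ be a pointed curve of genus $h\geq5$ over a number field $L$. Suppose that $\gon_LY=h$ and that the Jacobian of $Y$ is simple over $L$ and has positive rank. Let $d\in\{2h-2,2h-1\}$ and $g\geq2d-2$. Then there is a pointed double cover $C\to Y$ over $L$ of genus $g$ with $\gon_LC>d$.
\end{prop}

\begin{proof}
Put $m=g-2h+1$, so that $m\geq d-3\geq h$. We first show that $Y$ has only finitely many effective $L$-rational divisors of degree at most $3$. Distinct such divisors are not linearly equivalent, because $\gon_LY>3$. Their classes lie, after translation, in a subvariety of the Jacobian of dimension at most $3$. By Faltings' theorem \cite{Faltings}, the Zariski closure of the $L$-points of this subvariety is a finite union of translates of abelian subvarieties defined over $L$. These are points, since the Jacobian is simple of dimension $h>3$.

The hypotheses also imply that $(\Pic^mY)(L)$ is Zariski dense. So there is a line bundle $\eta$ of degree $m$ over $L$ such that
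\begin{equation}\label{general}
h^0(\eta(\pm D))=\max(0,\,m\pm\deg D-h+1)
\end{equation}
for every effective $L$-rational divisor $D$ of degree at most $3$, including $D=0$. The bundle $\eta^2$ is base point free and $h^0(\eta^2)=2m-h+1$. A section $\beta\in H^0(\eta^2)$ with reduced divisor defines a double cover $\pi:C_\beta\to Y$ of genus $g$, with equation $y^2=\beta$.

Suppose that $f\in L(C_\beta)$ is non-constant of degree $e\leq d$. Then $f\notin L(Y)$, because $e<2h$. Let $s_0,s_1$ be the sections of $\mathcal L=f^*\OO(1)$ that define $f$. They give an injection $\OO_Y^2\to\pi_*\mathcal L$. Its determinant is a nonzero section $\epsilon$ of $\Nm(\mathcal L)\otimes\eta^{-1}$. The divisor $D$ of $\epsilon$ is $L$-rational of degree $s=e-m\leq3$, and $\Nm(\mathcal L)=\eta(D)$. Write
\[\Nm(x_0s_0+x_1s_1)=ax_0^2+bx_0x_1+cx_1^2,\qquad a,b,c\in H^0(\eta(D)).\]
The sections $a,b,c$ have no common zero, because the pencil has no base point. Writing $s_i=u_i+v_iy$ locally, we have $\epsilon=u_0v_1-u_1v_0$ and
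\[b^2-4ac=4\beta\epsilon^2.\]

Fix $D$ and its canonical section $\epsilon$. Let $Z_D$ be the variety of triples $(a,b,c)$ in $H^0(\eta(D))^3$ that have no common zero and for which $\epsilon^2$ divides $b^2-4ac$. We have shown that $\beta$ lies in the image of
\[Z_D\to H^0(\eta^2),\qquad(a,b,c)\mapsto\frac{b^2-4ac}{4\epsilon^2}.\]
This map is invariant under the action of $\operatorname{SL}_2$ on binary quadratic forms. The sections $a,b,c$ span a space of dimension at least $2$, and two independent binary quadratic forms have finite common stabilizer. So all orbits have dimension $3$. Every orbit meets the open set on which $a$ has no zero in the support of $D$. On this open set, $a$ and $b$ determine $c$ up to a section of $\eta(D)$ that vanishes on $2D$. By \eqref{general}, the image of $Z_D$ therefore has dimension at most
\[2h^0(\eta(D))+h^0(\eta(-D))-3=\max(2m+2s-2h-1,\ 3m+s-3h).\]
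Both numbers are smaller than $2m-h+1$: the first because $2s\leq6<h+2$, and the second because $m+s=e<2h+1$.

There are only finitely many divisors $D$. Hence the sections $\beta$ with $\gon_LC_\beta\leq d$ lie in a proper closed cone in $H^0(\eta^2)$. Choose an $L$-rational $\beta$ outside this cone that has reduced divisor and does not vanish at a given rational point of $Y$. After multiplying $\beta$ by a scalar, this point splits in $C_\beta$. Then $C=C_\beta$ has the required properties.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{gapthm}]
The first assertion is contained in Proposition \ref{maincurve}. At a place $w$ of good reduction, a point of $W^1_\delta(L_w)$ specializes to a point of $W^1_\delta(\F_w)$ by properness. The reduction is pointed, so its gonality is at most $\delta=\lfloor g/2\rfloor+2$ by Lemma \ref{basic} (i).
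\end{proof}

\begin{proof}[Proof of Theorem \ref{classthm}]
Part (i) follows from Proposition \ref{three} and Lemma \ref{basic} (ii). The positive assertion in (ii) is Proposition \ref{seven}.

Suppose that $d\geq4$ and $d<g\leq2d-3$. Then $g\geq5$ and $\lfloor g/2\rfloor+2\leq d$, so the curve of Theorem \ref{gapthm} is a counterexample to $\LG(g,d)$. This completes (ii) and proves (iii) for $g\leq2d-3$.

It remains to treat $d\geq8$ and $g\geq2d-2$. Put $h=\lfloor d/2\rfloor+1\geq5$, so that $d\in\{2h-2,2h-1\}$. Let $Y/L$ be the curve of genus $h$ given by Proposition \ref{maincurve}. Proposition \ref{cover} gives a pointed double cover $C\to Y$ of genus $g$ with $\gon_LC>d$. At every place $w$ of $L$ we have
\[\gon_{L_w}C\leq2\gon_{L_w}Y\leq2\left(\lfloor h/2\rfloor+2\right)\leq2h-2\leq d.\]
Therefore $\LG(g,d)$ is false.
\end{proof}

\end{document}
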